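\documentclass[letterpaper]{amsart}

\usepackage{amssymb, mathtools, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\renewcommand{\bar}{\overline}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{A short proof of Koebe's conjecture for John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{circle domain, uniformization, Koebe conjecture, John domain, length-area method}
\subjclass[2020]{Primary 30C20; Secondary 30C35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karafyllia and Ntalampekos that a planar John domain can be mapped conformally onto a circle domain, with point components corresponding exactly to point components. The geometric part is a winding number argument, which shows that two complementary components cannot be close to each other at two distant places. The analytic part is a single length-area estimate. No modulus of curve families and no kernel convergence theorem is needed.
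\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the following result of Karafyllia and Ntalampekos \cite{KN:john}.

\begin{theorem}\label{theorem:intro}
If $\Omega\subset\C$ is a John domain, then there is a conformal map of $\Omega$ onto a circle domain.
\end{theorem}

We also recover the expanded form of the result \cite[Theorem 3.10]{KN:john}, in which the map takes point components of the complement to points and all other components to disks. This is Theorem \ref{theorem:restate} below.

\subsection{Background}
A \textit{circle domain} is a domain in the sphere $\widehat\C=\C\cup\{\infty\}$ each of whose complementary components is a point or a closed round disk. Koebe \cite{Koebe:1908} asked in 1908 whether all domains in $\widehat\C$ can be mapped conformally onto circle domains. He settled the finitely connected case \cite{Koebe:1920}, and He and Schramm \cite{HeSchramm} settled the countably connected one.

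Uncountably connected domains were first treated under geometric hypotheses. Herron and Koskela \cite{HerronKoskela} dealt with uniform domains, and Karafyllia and Ntalampekos \cite{KN:gromov} with inner uniform domains. Schramm \cite{Schramm} introduced transboundary modulus and applied it to cofat domains. His method was extended by Esmayli and Rajala \cite{EsmayliRajala}, by Li and Rajala \cite{LiRajala}, and, to John domains, in \cite{KN:john}. As in \cite{KN:john}, we use the definition of N\"akki and V\"ais\"al\"a \cite{NakkiVaisala}, which allows unbounded domains and includes all uniform and inner uniform domains.

\begin{definition}\label{definition:john}
Let $L\geq1$. A domain $\Omega\subset\C$ is an \textit{$L$-John domain} if any two distinct points of $\Omega$ are the endpoints of a curve $\gamma\colon[0,1]\to\Omega$ with
\[
\min\{\ell(\gamma|_{[0,t]}),\ell(\gamma|_{[t,1]})\}\leq L\dist(\gamma(t),\partial\Omega),\qquad 0\leq t\leq1,
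\]
where $\ell$ denotes length. We call $\gamma$ a \textit{John curve}. A \textit{John domain} is a domain with this property for some $L$.
\end{definition}

A solution of Koebe's problem for arbitrary domains has recently been announced by OpenAI \cite{OpenAI}. It implies Theorem \ref{theorem:intro}, but the argument is far longer and relies on probability measures on spaces of paths and on changes of the conformal structure. We make no use of it. The additional conclusion about point components is false for general domains \cite[Theorem 1.3]{LiRajala}.

\subsection{Proof strategy}
As in \cite{Schramm,EsmayliRajala,KN:john}, we keep finitely many complementary components of $\Omega$, uniformize the resulting domains $\Omega_j\supset\Omega$ by maps $f_j$, and pass to a limit $f$. One must show that the complementary components of $f(\Omega)$ are round. The proof in \cite{KN:john} has a geometric part and an analytic part, and we replace the main step of each.

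The geometric part of \cite{KN:john} shows that the complementary components have bounded turning, joins points in them by arcs, and derives a packing condition by studying how these arcs and their crosscuts divide an annulus. In Section \ref{section:john} we avoid any study of the shape of a component. Instead, Lemma \ref{lemma:contacts} shows with winding numbers that two components cannot be close at two distant places. A volume count then bounds the sum of the squared diameters of the components inside any disk.

The analytic part of \cite{KN:john} identifies the limiting components through an extension of Carath\'eodory's kernel theorem, proved by comparing transboundary and classical modulus. A separate modulus argument shows that no disk collapses to a point. In Section \ref{section:uniformization} we use one length-area estimate, Lemma \ref{lemma:short}, which holds for \emph{all} conformal maps of $\Omega_j$ onto circle domains, however they are normalized. Given a non-degenerate component $q$, we may therefore renormalize $f_j$ so that $q$ corresponds to the exterior of the unit disk. The estimate forces the absolute value of the new limit map to tend to $1$ at $q$. This shows at once that the limit is non-constant and that the image of $q$ is a disk.

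Several ideas are borrowed. Adding the diameters of the disks met by a curve to its length is Schramm's idea \cite{Schramm}, and Lemma \ref{lemma:short} is the corresponding version of Wolff's lemma \cite[Section 2.2]{Pommerenke}. The widely spaced annuli in its proof appear in \cite[Section 3]{EsmayliRajala} and \cite{KN:john}, and the former paper also sends one fixed component to the exterior of the unit disk. The disks of bounded overlap in Proposition \ref{prop:squares} are a variant of the fat shadows of \cite[Proposition 2.7]{KN:john}, and Corollary \ref{cor:width} corresponds to \cite[Lemma 3.9]{KN:john}. The splitting of a cycle in Lemma \ref{lemma:contacts} is familiar from proofs of Janiszewski's theorem. Lemma \ref{lemma:maximum} rests on the linear local connectivity of circle domains \cite[Lemma 10.1]{Bonk}. All of these lemmas are proved here. Apart from basic function theory, we quote only the classical facts \ref{fact:zoretti}--\ref{fact:ends} stated below.

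\section{John domains}\label{section:john}

Distances in this section are Euclidean, and $\D(z,r)$ is the open disk with center $z$ and radius $r$. Boundaries are taken in $\widehat\C$. For a domain $G\subset\widehat\C$, let $\mathcal C(G)$ be the set of components of $\widehat\C\setminus G$. Each $p\in\mathcal C(G)$ satisfies $\emptyset\neq\partial p\subset\partial G$. Since a finite set does not separate the sphere, $p$ is a single point whenever $\partial p$ is finite. We need the following standard consequence of Zoretti's theorem \cite[Corollary VI.3.11]{Whyburn}.
\begin{enumerate}[label=\normalfont(F\arabic*)]
\item\label{fact:zoretti} Two distinct elements of $\mathcal C(G)$ are separated by a Jordan curve in $G$.
\end{enumerate}

Since $\C$ is itself a circle domain, we fix for the rest of the paper an $L$-John domain $\Omega\subsetneq\C$. We write $d(z)=\dist(z,\C\setminus\Omega)$. A John curve with endpoints $u,v$ satisfies
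\begin{equation}\label{eq:john}
\min\{|z-u|,|z-v|\}\leq L\,d(z)\quad\text{at each of its points $z$.}
\end{equation}

\begin{lemma}[No double contact]\label{lemma:contacts}
Let $p,p'\in\mathcal C(\Omega)$ be distinct, $x,y\in p\cap\C$, and $x',y'\in p'\cap\C$. Then
\[
\max\{|x-x'|,|y-y'|\}\geq\frac{|x-y|}{4L}.
\]
\end{lemma}

\begin{proof}
Suppose not, and let $s=|x-y|>0$. After a rigid motion, $x=-s/2$ and $y=s/2$. The segments $X=[x,x']$ and $Y=[y,y']$ are shorter than $s/(4L)$. Thus $X$ lies in the left half-plane, $Y$ lies in the right half-plane, and
\[
L\,d(z)<s/4<|\re z|\quad\text{for all $z\in X\cup Y$.}
\]
By \eqref{eq:john}, a John curve with both endpoints on the imaginary axis misses $X\cup Y$.

The winding number of a closed curve $\gamma$ in $\Omega$, taken to be $0$ at $\infty$, is constant on $p$ and on $p'$. Let $\nu(\gamma)$ be its value on $p$ minus its value on $p'$. Each of $X$ and $Y$ joins $p$ to $p'$, so
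\begin{equation}\label{eq:nu}
\nu(\gamma)=0\quad\text{if $\gamma$ misses $X$ or misses $Y$.}
\end{equation}
By \ref{fact:zoretti} and polygonal approximation, there is a closed polygon $J$ in $\Omega$ with $\nu(J)\neq0$. By \eqref{eq:nu} it meets both half-planes. Its part in $\{\re z>0\}$ consists of finitely many subcurves $\alpha_1,\dots,\alpha_m$ with endpoints on the imaginary axis. Let $\beta_k$ be a John curve with the same initial and terminal points as $\alpha_k$, or a constant curve if these points coincide. Replacing each $\alpha_k$ by $\beta_k$ turns $J$ into a closed curve $J'$ that misses $Y$, while each closed curve $\alpha_k-\beta_k$ misses $X$. By \eqref{eq:nu},
\[
\nu(J)=\nu(J')+\sum_{k=1}^m\nu(\alpha_k-\beta_k)=0,
\]
a contradiction.
\end{proof}

\begin{proposition}[Square summability]\label{prop:squares}
There is a constant $C=C(L)$ such that, for every closed disk $B\subset\C$ of radius $r$,
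\[
\sum_{p\in\mathcal C(\Omega)}\diam(B\cap\partial p)^2\leq Cr^2.
\]
In particular, $\mathcal C(\Omega)$ has at most countably many non-degenerate elements.
\end{proposition}

\begin{proof}
Consider any finite collection of components $p$ with $s_p\coloneqq\diam(B\cap\partial p)>0$, and choose $x_p,y_p\in B\cap\partial p$ with $|x_p-y_p|=s_p$. Take points of $\Omega$ within distance $s_p/4$ of $x_p$ and of $y_p$, and join them by a John curve. This curve contains a point $z_p$ with $|z_p-x_p|=s_p/2$. The distance from $z_p$ to either endpoint is at least $s_p/4$, so $d(z_p)\geq s_p/(4L)$ by \eqref{eq:john}. For $z$ in the disk $B_p=\D(z_p,s_p/(8L))$ we therefore have
\begin{equation}\label{eq:comparable}
\frac{s_p}{8L}\leq d(z)\leq|z-x_p|\leq s_p.
\end{equation}

Fix $z\in\C$, and consider the pairs $(x_p,y_p)\in\C^2$ for which $z\in B_p$. Equip $\C^2$ with the maximum norm. By \eqref{eq:comparable}, these pairs lie within distance $2s_p\leq16L\,d(z)$ of $(z,z)$. By Lemma \ref{lemma:contacts} and \eqref{eq:comparable}, their mutual distances are at least $d(z)/(4L)>0$. Comparing volumes, we see that their number is at most a constant $N=N(L)$. So no point lies in more than $N$ of the disks $B_p$.

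By \eqref{eq:comparable} and $s_p\leq2r$, all the disks $B_p$ lie in the closed disk of radius $3r$ concentric with $B$. Hence $\sum_p\pi(s_p/(8L))^2\leq9\pi Nr^2$, which gives the estimate. The last claim follows by applying it to $B=\bar\D(0,m)$, $m\in\N$.
\end{proof}

We restate the estimate in terms of circles around a point $a\in\partial\Omega$, possibly $a=\infty$. Let $\phi(z)=z-a$ if $a\neq\infty$, and $\phi(z)=1/z$ if $a=\infty$. For $t,r>0$ set
\[
U_t=\{|\phi|<t\},\qquad S_t=\{|\phi|=t\},\qquad A_r=\{r\leq|\phi|\leq2r\}.
\]
For $p\in\mathcal C(\Omega)$, let $w_r(p)$ be the length of the compact, possibly empty, interval $\{t\in[r,2r]:S_t\cap p\neq\emptyset\}$.

\begin{corollary}\label{cor:width}
There is a constant $M=M(L)$ such that, if $\Omega\not\subset U_{2r}$, then
\[
\sum_{p\in\mathcal C(\Omega)}w_r(p)^2\leq Mr^2.
\]
\end{corollary}

\begin{proof}
The connected set $\Omega$ meets $S_t$ for all $t\in[r,2r]$. Thus, if such a circle meets $p$, it meets $\partial p$. It follows that $w_r(p)\leq\diam\phi(A_r\cap\partial p)$. If $a\neq\infty$, then $\phi$ is an isometry and $A_r\subset\bar\D(a,2r)$. If $a=\infty$, then $|\phi(x)-\phi(y)|\leq4r^2|x-y|$ for $x,y\in A_r$, and $A_r\subset\bar\D(0,1/r)$. In both cases Proposition \ref{prop:squares} gives the claim with $M=16C$.
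\end{proof}

\section{Uniformization by circle domains}\label{section:uniformization}

\subsection{Preliminaries}
We denote by $\sigma$ the spherical metric, normalized so that $\widehat\C$ has diameter $\pi$ and area $4\pi$, and by $\D$ the open unit disk. From now on a disk means a round disk in $\widehat\C$. For a set $p$, the notation $z_n\to p$ means that the spherical distance from $z_n$ to $p$ tends to $0$. We use three more classical facts.
\begin{enumerate}[label=\normalfont(F\arabic*)]\setcounter{enumi}{1}
\item\label{fact:koebe} Each finitely connected domain in $\widehat\C$ admits a conformal map onto a circle domain \cite{Koebe:1920}.
\item\label{fact:normal} If a sequence of conformal maps on a domain takes three fixed points to $0,1,\infty$, then a subsequence converges locally uniformly to a conformal map \cite[Section II.5]{LehtoVirtanen}.
\item\label{fact:ends} A conformal map $g$ of $G$ onto $D$ induces a bijection $\hat g\colon\mathcal C(G)\to\mathcal C(D)$ such that, for each sequence $z_n\in G$, we have $z_n\to p$ if and only if $g(z_n)\to\hat g(p)$; see \cite[Section 3]{NtalampekosYounsi}.
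\end{enumerate}
By \ref{fact:ends}, every point of $\partial\hat g(p)$ has the form $\lim g(z_n)$, where $z_n\in G$ converges to a point of $\partial p$.

\begin{lemma}[Maximum principle]\label{lemma:maximum}
Let $g$ map a domain $G$ conformally onto a finitely connected circle domain $D$. Let $U$ be an open disk and $\Delta$ a closed disk with $g(G\cap\partial U)\subset\Delta$. If $g(b)\notin\Delta$ for some $b\in G\setminus U$, then $g(G\cap U)\subset\Delta$.
\end{lemma}

\begin{proof}
We first show that $D\setminus\Delta$ is connected. Join two of its points by a path in the open disk $V=\widehat\C\setminus\Delta$. Enclose the complementary components of $D$ in the interiors of disjoint closed disks $K_1,\dots,K_m$ that avoid the two points. The intersection of a circle with an open disk is connected. So, for each $K_i$ in turn, we may replace the part of the path between its first and last points in $K_i$, if there are any, by an arc of $V\cap\partial K_i$. The resulting path lies in $D\setminus\Delta$.

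Now the connected set $g^{-1}(D\setminus\Delta)$ contains $b$ and misses $\partial U$, so it misses $U$.
\end{proof}

\subsection{The length-area estimate}
We use the notation $U_t,S_t,A_r$ from Section \ref{section:john}. The essential feature of the next lemma is that $\delta$ depends neither on $G$ nor on $g$.

\begin{lemma}[Short circles]\label{lemma:short}
Let $q\in\mathcal C(\Omega)$ and $a\in\partial q$, and let $R>0$ satisfy $\Omega\not\subset U_R$. For each $\varepsilon>0$ there is $\delta\in(0,R)$ with the following property. If $G$ is a finitely connected domain with $\mathcal C(G)\subset\mathcal C(\Omega)$, and $g$ maps $G$ conformally onto a circle domain, then there is $t\in[\delta,R]$ such that
\[
\diam_\sigma g(I\cap G)\leq\varepsilon\quad\text{for every connected set $I\subset S_t\setminus q$.}
\]
\end{lemma}

\begin{proof}
We use the John condition only through Corollary \ref{cor:width}. We may thus pass to the coordinate $\phi$ and assume that $a=0$ and $\phi(z)=z$.

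Let $r_1=R/2$, and suppose that $r_k$ has been chosen. By Corollary \ref{cor:width}, only finitely many $p\in\mathcal C(\Omega)$ meet both $S_{r_k}$ and $S_{r_k/2}$. Those other than $q$ are compact sets that omit $a$, so we can choose $r_{k+1}<r_k/4$ such that they all miss $\bar U_{2r_{k+1}}$. Then the annuli $A_{r_k}$ are disjoint, and no $p\in\mathcal C(\Omega)\setminus\{q\}$ meets two of them. Fix $n\in\N$ with $2\pi\sqrt{(3\pi+M)/n}\leq\varepsilon$ and set $\delta=r_n$.

Given $G$ and $g$, let $\mathcal P_k$ be the set of $p\in\mathcal C(G)\setminus\{q\}$ that meet $A_{r_k}$. The sets
\[
g(A_{r_k}\cap G)\cup\bigcup_{p\in\mathcal P_k}\hat g(p),\qquad k=1,\dots,n,
\]
are disjoint, so one of them has spherical area at most $4\pi/n$. Fix such a $k$ and write $r=r_k$. Let $g^\#=2|g'|/(1+|g|^2)$ and $d_p=\diam_\sigma\hat g(p)$. A disk of spherical radius $\theta$ has area $4\pi\sin^2(\theta/2)\geq(2\theta)^2/\pi$, so $d_p^2$ is at most $\pi$ times the area of $\hat g(p)$. Therefore, with $m_2$ denoting Lebesgue measure,
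\begin{equation}\label{eq:area}
\int_{A_r\cap G}(g^\#)^2\,dm_2+\sum_{p\in\mathcal P_k}d_p^2\leq\frac{4\pi^2}{n}.
\end{equation}
For $t\in[r,2r]$ define
\[
\lambda(t)=\int_{S_t\cap G}g^\#\,ds+\sum_{\substack{p\in\mathcal P_k\\ p\cap S_t\neq\emptyset}}d_p.
\]
By the Cauchy--Schwarz inequality, Corollary \ref{cor:width}, and \eqref{eq:area},
\[
\int_r^{2r}\lambda(t)\,dt=\int_{A_r\cap G}g^\#\,dm_2+\sum_{p\in\mathcal P_k}w_r(p)\,d_p
\leq(3\pi r^2+Mr^2)^{1/2}\frac{2\pi}{\sqrt n}\leq\varepsilon r.
\]
Hence $\lambda(t)\leq\varepsilon$ for some $t\in[r,2r]\subset[\delta,R]$.

Let $I\subset S_t\setminus q$ be connected, and let $E$ be the union of $g(I\cap G)$ and of the sets $\hat g(p)$ for which $p\in\mathcal C(G)$ meets $I$. Then $E$ is connected. Indeed, a continuous function $h\colon E\to\{0,1\}$ is constant on each of these sets $\hat g(p)$. The function on $I$ that equals $h\circ g$ on $I\cap G$ and $h(\hat g(p))$ on $I\cap p$ is continuous, by \ref{fact:ends} and the finiteness of $\mathcal C(G)$. So it is constant, and hence so is $h$.

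For $w\in E$, the $1$-Lipschitz function $\sigma(\cdot,w)$ therefore maps $E$ onto an interval containing $0$. Since $E$ is covered by countably many arcs and finitely many disks or points, whose lengths and diameters add up to at most $\lambda(t)$, this interval has length at most $\lambda(t)$. Thus $\diam_\sigma E\leq\varepsilon$.
\end{proof}

\subsection{Proof of the main theorem}
Theorem \ref{theorem:intro} is contained in the following statement.

\begin{theorem}\label{theorem:restate}
Each John domain $\Omega\subset\C$ admits a conformal map $f$ onto a circle domain such that $\hat f(q)$ is a point if $q\in\mathcal C(\Omega)$ is a point, and a non-degenerate closed disk otherwise.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:squares}, we can list the non-degenerate elements of $\mathcal C(\Omega)$. Let $\Omega_j$ be the complement in $\widehat\C$ of the first $j$ of them, or of all of them if there are fewer than $j$. The open set $\Omega_j$ is connected, because it is the union of $\Omega$ and of connected sets that meet $\partial\Omega$. Fix distinct points $b_0,b_1,b_\infty\in\Omega$. By \ref{fact:koebe} there is a conformal map $f_j$ of $\Omega_j$ onto a circle domain with $f_j(b_k)=k$ for $k=0,1,\infty$. By \ref{fact:normal}, after passing to a subsequence, $f_j$ converges locally uniformly in $\Omega$ to a conformal map $f$. Every complementary component of $f(\Omega)$ is of the form $\hat f(q)$ with $q\in\mathcal C(\Omega)$, so it remains to treat the following two cases.

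\smallskip
\noindent\textit{Case 1: $q$ is a point $a$.} Choose $R>0$ with $b_0,b_\infty\notin U_R$. Let $\varepsilon\in(0,\pi/2)$ and take $\delta$ from Lemma \ref{lemma:short}. For each $j$ the lemma, with $I=S_t$, gives $t\in[\delta,R]$ such that $f_j(S_t\cap\Omega_j)$ lies in a closed disk $\Delta$ of spherical radius $\varepsilon$. This disk omits one of the antipodal points $f_j(b_0)=0$ and $f_j(b_\infty)=\infty$. By Lemma \ref{lemma:maximum}, $f_j(U_\delta\cap\Omega)\subset\Delta$. Letting $j\to\infty$, we get $\diam_\sigma f(U_\delta\cap\Omega)\leq2\varepsilon$. Thus $f$ has a limit at $a$. So $\partial\hat f(q)$ is a point, and hence so is $\hat f(q)$.

\smallskip
\noindent\textit{Case 2: $q$ is non-degenerate.} We consider only large $j$, for which $q\in\mathcal C(\Omega_j)$. The set $\hat f_j(q)$ is a non-degenerate disk, since otherwise the univalent function $f_j^{-1}$ would have a limit at the isolated boundary point $\hat f_j(q)$, and $q$ would be a point. Choose a M\"obius transformation $T_j$ that fixes $0$ and maps $\hat f_j(q)$ onto $\widehat\C\setminus\D$. Then $g_j=T_j\circ f_j$ maps $\Omega_j$ onto a circle domain contained in $\D$, and $g_j(b_0)=0$. By Montel's theorem, along a subsequence depending on $q$, the maps $g_j$ converge locally uniformly in $\Omega$ to a holomorphic function $g$. Since $g(b_0)=0$, we have $g(\Omega)\subset\D$. We claim that
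\begin{equation}\label{eq:boundary}
\lim_{\substack{z\to a\\ z\in\Omega}}|g(z)|=1\quad\text{for every $a\in\partial q$.}
\end{equation}

Fix $a\in\partial q$ and choose $R>0$ with $b_0\notin U_R$ and $q\not\subset U_R$. Let $\varepsilon\in(0,\pi/2)$, and let $\Delta$ be the set of points within spherical distance $\varepsilon$ of $\widehat\C\setminus\D$. This is a closed disk that omits $0$. Take $\delta$ from Lemma \ref{lemma:short} and, for a given $j$, let $t\in[\delta,R]$ be the radius it provides for $g_j$. The circle $S_t$ meets the connected set $q$, so each component $I$ of $S_t\setminus q$ is an open arc with endpoints in $q$. The points of $I$ near an endpoint lie in $\Omega_j$, and their images under $g_j$ tend to $\hat g_j(q)=\widehat\C\setminus\D$. As $\diam_\sigma g_j(I\cap\Omega_j)\leq\varepsilon$, it follows that $g_j(I\cap\Omega_j)\subset\Delta$. Hence $g_j(S_t\cap\Omega_j)\subset\Delta$, and Lemma \ref{lemma:maximum} with $b=b_0$ gives $g_j(U_\delta\cap\Omega)\subset\Delta$. Letting $j\to\infty$, we get $g(U_\delta\cap\Omega)\subset\Delta$. Since $\varepsilon$ can be arbitrarily small, \eqref{eq:boundary} follows.

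By \eqref{eq:boundary}, $g$ is non-constant, so it is conformal by Hurwitz's theorem. Also by \eqref{eq:boundary}, $\partial\hat g(q)\subset\partial\D$. The connected set $\D$ thus misses $\partial\hat g(q)$ and contains the point $0\in g(\Omega)$, so it misses $\hat g(q)$. Hence $\hat g(q)$ is contained in $\widehat\C\setminus\D$, which is a connected subset of $\widehat\C\setminus g(\Omega)$. Therefore $\hat g(q)=\widehat\C\setminus\D$.

Finally, for $k=0,1,\infty$ the points $T_j(k)=g_j(b_k)$ converge to the three distinct points $g(b_k)$. So $T_j$ converges uniformly on $\widehat\C$ to a M\"obius transformation $T$, and $g=T\circ f$. We conclude that $\hat f(q)=T^{-1}(\widehat\C\setminus\D)$ is a non-degenerate closed disk.
\end{proof}

\end{document}
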